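# Study on Gravitational Waves from Binary Mergers with Unknown Viewing Angles: An Exact Relation for the Hubble Constant and Its Optimal Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract:** Binary mergers with an electromagnetic counterpart, known as bright sirens, measure the Hubble constant $H_0$ without a distance ladder. The measurement is biased if the visibility of the counterpart depends on viewing angle, and existing corrections fit a model of that dependence. This paper removes the need for a model. For quadrupole waveforms in Gaussian noise, we construct a quartic equation for $H_0^2$ that is exactly unbiased at any signal-to-noise ratio, for any source population and any counterpart selection. We then determine the best accuracy attainable from $N$ sirens. It is of order $\min\{N^{-1/8},N^{-1/2}/\langle\sin^6\iota\rangle\}$, where $\iota$ is the inclination, and our estimator attains it. The $N^{-1/8}$ limit persists for isotropic binaries whose counterparts are known to become harder to detect away from the axis. For loud isotropic sources in an ideal network, the simplest form of the estimator comes within 0.5% of the smallest possible standard error. All results are analytic.

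**Keywords—** Gravitational waves; binary mergers; bright sirens; selection effects; Hubble tension

## 1 Introduction

In 1986, Schutz showed that the gravitational waves (GWs) from a merging binary reveal its distance, so that a host redshift yields the Hubble constant [1]. The idea was realized in 2017 with GW170817 [2]. It is now a leading candidate for settling the Hubble tension between the Planck value of 67.4 km s⁻¹ Mpc⁻¹ [3] and the distance-ladder value of 73.0 km s⁻¹ Mpc⁻¹ [4].

Laloo, Gupta and Kenath [5] computed $H_0$ for individual mergers from a distance–redshift relation, and concluded that more bright sirens are needed. Their strain formula is that of a face-on binary. At an inclination of 30°, a distance read from this formula gives an $H_0$ that is about 13% too low, which exceeds the tension itself. Modern analyses average over inclination, but they need the inclination distribution of the sources whose light was seen. That distribution is unknown, and using the wrong one is a leading systematic error [6].

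We ask whether $H_0$ can be measured with no knowledge of this distribution, and how many sirens that takes. We obtain:

- an exact relation for $H_0$ that involves no population model or selection function (Theorem 1);
- an explicit estimator with an error bound at finite $N$ (Theorem 2);
- a matching lower bound for every possible method (Theorem 3);
- the optimal error constant for loud sources (Theorem 4).

## 2 Gravitational Waves from an Inclined Binary

We use the quadrupole waveform of a non-precessing circular binary. After correcting for the known light travel times, the signal in detector $k$ is

$$\tilde h_k(f)=\mathcal A(f)e^{i\Phi(f)}\left[(F_k^++iF_k^\times)A_R+(F_k^+-iF_k^\times)A_L\right]. \quad (1)$$

Here $F_k^{+,\times}$ are the antenna patterns, fixed by the position of the counterpart, and $\Phi$ is the phase evolution. The factor $\mathcal A\propto\mathcal M^{5/6}f^{-7/6}$ depends on the redshifted chirp mass $\mathcal M$. This mass is very precisely measured for neutron star binaries, and we take $\mathcal A$ as known.

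The amplitudes of the two circular polarizations [7] are

$$A_R=\frac{x^2}{d_L}e^{2i(\phi+\psi)},\qquad A_L=\frac{y^2}{d_L}e^{2i(\phi-\psi)},\qquad x=\cos^2\frac\iota2,\quad y=\sin^2\frac\iota2, \quad (2)$$

where $d_L$ is the luminosity distance, $\phi$ the orbital phase and $\psi$ the polarization angle. We also write $p=\sin^2\iota=4xy$.

Since $x+y=1$, the two amplitudes together determine $d_L$. Near face-on, however, $A_L$ is of order $\iota^4$ and is lost in the noise. This is the distance–inclination degeneracy [8, 9].

## 3 Phenomenology of Bright Sirens

### 3.1 The detector network

The signal is linear in $(A_R,A_L)$. In Gaussian noise, the least-squares estimates $X=(X_R,X_L)$ are therefore exactly Gaussian about the true amplitudes [10]. Their covariance is fixed by the $2\times2$ matrix $\Gamma$ of noise-weighted inner products of the two templates. We assume that $\Gamma$ is invertible, so that the network responds to both polarizations.

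Equation (1) gives $\Gamma_{RR}=\Gamma_{LL}\equiv\sigma^{-2}$. For $\iota\le90^\circ$, we call $\rho=|A_R|/\sigma$ the signal-to-noise ratio (SNR) of the source. The other hemisphere is identical with $R$ and $L$ exchanged.

Theorems 1 and 2 do not require $\Phi$ to be known. If it is unknown, one estimates the two amplitudes in each frequency bin, or in any basis spanning the templates. The means are then $A_R\mathbf e$ and $A_L\mathbf e$, with $\mathbf e$ an unknown unit vector. Below, $|A_R|$ and $|A_L|$ are then read as Euclidean norms. This increases the variance but changes no step of the proofs.

### 3.2 The host galaxy

The cosmological redshift gives

$$D\equiv H_0d_L=cz\left[1+\tfrac12(1-q_0)z+\dots\right], \quad (3)$$

where the shape of the expansion history is taken as known. (The deceleration parameter $q_0$ enters with the opposite sign to Eq. 16 of [5].) Peculiar motion is described by an observed value $\hat D$ with a Gaussian error of known variance, possibly zero.

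We collect the real components of $(X,\hat D)$ in a vector $Y$. For a source with true parameters $\theta$, the vector $Y$ is Gaussian with mean $\mu$ and known covariance $C$. Both may differ between events, and we assume that they are bounded over the population. Two polynomials in $\mu$ carry the cosmological information:

$$a(\mu)=D^2|A_R|^2=H_0^2x^4,\qquad b(\mu)=D^2|A_L|^2=H_0^2y^4. \quad (4)$$

### 3.3 Which mergers enter the catalogue?

Let $S(\theta,Y)$ be the probability that a merger is detected and its counterpart found. Our only assumption on $S$ is that there is a known region $\Omega$ of data space on which

$$S(\theta,Y)=\eta(\theta)\qquad(Y\in\Omega). \quad (5)$$

For example, $\Omega$ may be the region of observed SNR in which every event is recovered and followed up under the same policy.

The function $\eta$ is unknown. It may depend in any way on the inclination, distance, masses and sky position. Nothing is assumed about $S$ outside $\Omega$, or about the distribution of $\theta$. The catalogue consists of $N$ independent selected events, and $\mathbb E$ denotes the expectation for one of them.

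## 4 GWs and the Hubble Tension: What Is Known

The latest LIGO–Virgo–KAGRA result, from 303 sirens, is $H_0=71.9^{+8.8}_{-6.3}$ km s⁻¹ Mpc⁻¹ [11]. Only one of these sirens is bright. Forecasts that take the inclination distribution as known reach 2% with about 50 bright sirens, with errors falling as $N^{-1/2}$ [12].

Chen [6] showed that counterpart selection biases such measurements. Several corrections have followed:

- Chen, Talbot and Chase [13] fit a two-parameter model of the counterpart horizon, and note that its form may leave a residual bias.
- Mancarella et al. [14] fit a jet profile jointly with $H_0$. Their simulations are robust to several changes of profile, and they propose model-independent selection as future work.
- Salvarese and Chen [15] fit a Gaussian model for the bias in electromagnetically measured viewing angles.
- Colombo, Triscari-Benimavò and Mastrogiovanni [16] combine bright and dark sirens using a physical emission model.
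- Essick and Farah [17] show that follow-up decisions driven by recorded data need not be modelled. Their siren example omits inclination.

To our knowledge, no earlier method has been proved consistent for arbitrary selection on the true inclination, and no limit on the accuracy of such a method has been derived.

Our statistical tools have earlier sources. Removing Gaussian noise from a polynomial relation is the idea behind corrected estimating equations [18, 19], and it rests on Stein's identity [20]. Weights that vanish at a truncation boundary are used in score matching [21]. Lower bounds by moment matching follow [22, 23].

## 5 Modelling

We use the following quantities.

- The **siren polynomial** is

$$P(t,a,b)=\left[(t-a-b)^2+4ab\right]^2-16ab\,(3t+a+b)^2. \quad (6)$$

- The **weight** $w(Y)\ge0$ is a smooth function supported inside $\Omega$. It and its derivatives are bounded uniformly over events, and $\omega\equiv\mathbb Ew>0$. A smooth step in the observed SNR is one choice.

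- The **noise-corrected coordinates** are the operators

$$Z_j=Y_j-\sum_kC_{jk}\frac{\partial}{\partial Y_k}. \quad (7)$$

They commute because $C$ is symmetric.

- The **estimating function** of an event, and its catalogue average, are

$$\Psi(t)=P\big(t,a(Z),b(Z)\big)\,w,\qquad M(t)=\frac1N\sum_{i=1}^N\Psi_i(t). \quad (8)$$

These are quartics in $t$, computed from the data alone. The leading coefficient of $\Psi$ is $w$.

- The **estimator** is $\hat H=\sqrt{\max(\hat t,0)}$, where $\hat t$ is the largest real zero of any of $M$, $M'$, $M''$ and $M'''$. If all the weights vanish, we set $\hat H=0$.

By Taylor's formula, $\hat t$ is also the smallest $t$ at which $M$ and all its derivatives are non-negative. This is Newton's classical bound on the roots of a polynomial.

### 5.1 An exact relation for the Hubble constant

**Lemma 1.** *For a source of any inclination,*

$$H_0^{-8}P\big(H_0^2(1+u),a,b\big)=u\,(u+2p-p^2)\left[\left(u+p+\tfrac14p^2\right)^2+p^2(1-p)\right]\equiv\sum_{k=0}^4\gamma_ku^k. \quad (9)$$

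*Moreover, $\gamma_0=0$, $\gamma_4=1$, and $\gamma_k\ge p^3$ for $k=1,2,3$.*

*Proof.* By homogeneity we may set $H_0=1$, so that $a=x^4$ and $b=y^4$. Direct expansion gives

$$[t-(x+y)^4][t-(x-y)^4]=(t-a-b)^2+4ab-4x^2y^2(3t+a+b).$$

Replacing $y$ by $iy$ reverses the sign of the last term. Multiplying the two expressions gives

$$P=\prod_{k=0}^3\left[t-(x+i^ky)^4\right].$$

Now $x+y=1$, $x-y=\cos\iota$ and $(x\pm iy)^2=\cos\iota\pm ip/2$. The four roots are therefore $1$, $(1-p)^2$ and $1-p-p^2/4\pm ip\cos\iota$, which proves (9).

Put $v=2-p/2+p^2/16$, which exceeds 1 on $[0,1]$. Then

$$\gamma_1=p^3(2-p)v,\qquad\gamma_2=p^2v+2p^2(2-p)\left(1+\tfrac p4\right),\qquad\gamma_3=4p-\tfrac12p^2. \quad (10)$$

Each of these is at least $p^3$. ∎

**Theorem 1.** *For every population, and every selection satisfying (5),*

$$\mathbb E\,\Psi\big(H_0^2(1+u)\big)=H_0^8\sum_{k=1}^4m_ku^k,\qquad m_k=\mathbb E[w\gamma_k]\ge0,\quad m_4=\omega. \quad (11)$$

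*In particular, $\mathbb E\,\Psi(H_0^2)=0$ exactly, and $H_0^2$ is the largest real root of $\mathbb E\,\Psi(t)$.*

*Proof.* Let $E_\theta$ denote the average over noise at fixed $\theta$, before selection. For smooth $g$ whose derivatives grow at most polynomially, Gaussian integration by parts gives

$$E_\theta[(Y_j-\mu_j)g]=\sum_kC_{jk}E_\theta[\partial_kg].$$

This says that $E_\theta[Z_jg]=\mu_jE_\theta[g]$. Applying it repeatedly,

$$E_\theta\Psi(t)=P\big(t,a(\mu),b(\mu)\big)\,E_\theta w.$$

Both $\Psi$ and $w$ vanish outside $\Omega$, and inside $\Omega$ the factor $S=\eta(\theta)$ does not depend on the noise. Hence $E_\theta[S\Psi]=P\,E_\theta[Sw]$.

Average this over the population and divide by the overall selection probability. The result is $\mathbb E\Psi=\mathbb E[wP]$, and Lemma 1 gives (11). The right side of (11) is strictly positive for $u>0$. ∎

The unknown selection only changes the non-negative coefficients $m_k$. It cannot move the largest root. The same argument disposes of Malmquist bias, so no selection integral has to be computed.

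### 5.2 Accuracy of the estimator

Define $\kappa=\mathbb E[w\sin^6\iota]$. Let $B$ bound the standard deviation of each of the five coefficients of $H_0^{-8}\Psi(H_0^2(1+u))$, regarded as a polynomial in $u$. Such a bound exists uniformly over our populations, because each coefficient is a sum of polynomials in $Y$ multiplied by bounded functions.

**Theorem 2.** *Let $0<\alpha<1$ and $\epsilon=B\sqrt{5/(\alpha N)}$, and suppose that $\epsilon\le\omega/2$. With probability at least $1-\alpha$,*

$$\left|\frac{\hat H}{H_0}-1\right|\le\min\left\{2\left(\frac{2\epsilon}\omega\right)^{1/4},\ \frac{8\epsilon}\kappa\right\}. \quad (12)$$

*If $\kappa>0$, then $\sqrt N(\hat H/H_0-1)$ converges to a centred Gaussian with variance*

$$s^2=\frac{\mathbb E\,\Psi(H_0^2)^2}{4H_0^{16}m_1^2}. \quad (13)$$

*Proof.* Write

$$F(u)=H_0^{-8}M\big(H_0^2(1+u)\big)=\sum_{k=0}^4\hat m_ku^k,\qquad \hat u=\hat t/H_0^2-1.$$

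Since $|\hat H/H_0-1|\le|\hat u|$, it suffices to bound $\hat u$. By Theorem 1 and Chebyshev's inequality, with probability at least $1-\alpha$ we have $|\hat m_k-m_k|\le\epsilon$ for all five $k$, where $m_0=0$. We work on this event, so $\hat m_4\ge\omega/2$.

*First bound.* Put $\Delta=(2\epsilon/\omega)^{1/4}\le1$. For $k\le3$ we have $\hat m_k\ge-\epsilon\ge-\hat m_4\Delta^{4-k}$. At $u=2\Delta$, and for $0\le j\le3$,

$$\frac{F^{(j)}(u)}{j!}\ge\hat m_4\binom4ju^{4-j}\left[1-\sum_{k=j}^32^{k-4}\right]>0.$$

Hence $\hat u\le2\Delta$.

Suppose now that $\hat u=-r<0$. By the definition of $\hat t$,

$$F(u)=\sum_k\beta_k(u+r)^k,\qquad\beta_k\ge0,\quad\beta_4=\hat m_4. \quad (14)$$

Thus $\hat m_4r^4\le F(0)\le\epsilon$, which gives $r\le\Delta$.

*Second bound.* If $\epsilon>\kappa/2$, the second term in (12) exceeds the first and there is nothing to prove. Otherwise Lemma 1 gives $\hat m_k\ge\kappa/2$ for all $k\ge1$. Then $F$ and all its derivatives are non-negative at $u=2\epsilon/\kappa$, so $\hat u\le2\epsilon/\kappa$.

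If $\hat u=-r<0$, equation (14) gives

$$r\,\hat m_1=rF'(0)=\sum_kk\beta_kr^k\le4F(0)\le4\epsilon.$$

Hence $r\le8\epsilon/\kappa$.

*Limit distribution.* For $\kappa>0$, the bound (12) shows that $\hat u$ is of order $N^{-1/2}$ in probability. Also $\hat m_k\to m_k>0$ for $k\ge1$. With probability tending to one, the derivatives of $F$ are then positive at $\hat u$, which forces $F(\hat u)=0$. Therefore $\hat u=-\hat m_0/m_1+o_P(N^{-1/2})$, and the central limit theorem gives (13). ∎

The estimator is thus consistent for every population, including one that is exactly face-on. When $\kappa>0$, its error bar also comes from the data alone, because $s^2$ is consistently estimated by $N^{-1}\sum_i\Psi_i(\hat t)^2/[2\hat tM'(\hat t)]^2$.

### 5.3 How many bright sirens are needed?

The first term in (12) falls only as $N^{-1/8}$. We now show that no method, Bayesian or frequentist, can improve on this.

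In this section the analyst is told $\Phi$ and $D$ exactly, which can only help. The angles $\phi$ and $\psi$ are independent and uniform. The network is arbitrary. The GW selection is any rule based on the data that passes at least a fraction $q$ of the sources with visible counterparts, in each population considered. We write $I_0$ for the modified Bessel function.

**Theorem 3.**

*(a) Take any population with Hubble constant $H$, inclinations $\iota\le\iota_{\max}\le90^\circ$ and SNRs $\rho\le\rho_{\max}$. For any $\delta>0$, there is a population with Hubble constant $H(1+\delta)$ such that a test between the two, with both error probabilities at most 5%, requires*

$$N\ge\frac{3.6\,q\ln19}{\ell'^4\,I_0(\ell'^2)\,e^{\ell^2/2}}. \quad (15)$$

*Here $\ell=\rho_{\max}\tau^2$ and $\ell'=\rho_{\max}\tau'^2$, with $\tau=\tan^2(\iota_{\max}/2)$ and $\tau'=(1+\tau)\sqrt{1+\delta}-1$.*

*(b) Let $0\le\kappa_0\le1/2$. For every estimator, there is a population with $\sin^6\iota\ge\kappa_0$ for all sources on which, with probability at least $1/4$, the relative error is at least*

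$$c_0\min\{N^{-1/8},\,N^{-1/2}/\kappa_0\}.$$

*(c) The lower bound $c_0N^{-1/8}$ still holds if the binaries are known to be isotropically oriented and $\eta$ is known to be non-increasing in viewing angle.*

*In (b) and (c), all sources may be placed at one redshift and observed with one network configuration. The constant $c_0>0$ depends only on their SNR and on $q$.*

The proof uses a standard comparison of Gaussian mixtures [22, 23]. Let $K$ denote the Kullback–Leibler divergence.

**Lemma 2.** *Let $\xi$ and $\xi'$ be bounded random vectors with $E\xi=0$. Let $Q$ and $Q'$ be their distributions after adding independent standard Gaussian noise. Then*

$$K(Q'\|Q)\le e^{E|\xi|^2/2}\sum_{k\ge1}\frac{\|E\xi'^{\otimes k}-E\xi^{\otimes k}\|^2}{k!}. \quad (16)$$

*Proof.* Let $\varphi$ be the standard Gaussian density. Jensen's inequality gives $Q\ge\varphi\,e^{-E|\xi|^2/2}$. Hence

$$K\le\int\frac{(Q'-Q)^2}{Q}\le e^{E|\xi|^2/2}\int\frac{(Q'-Q)^2}{\varphi}.$$

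Now use $\int\varphi(n-\xi)\varphi(n-\xi')/\varphi(n)\,dn=e^{\xi\cdot\xi'}$ and expand the exponential. ∎

*Proof of Theorem 3.* We use three standard facts [24].

1. Revealing extra variables cannot decrease $K$.
2. By the chain rule, conditioning on a selection of probability at least $q$ multiplies $K$ by at most $1/q$.
3. A test with both errors at most 5% requires $NK\ge0.9\ln19$. If instead $NK\le1/2$, Pinsker's inequality shows that every test errs with probability at least $1/4$ under one of the hypotheses.

*(a)* Build the second population by keeping every redshift and changing each inclination to $\iota'$, where

$$(1+\delta)\cos^4(\iota'/2)=\cos^4(\iota/2).$$

This leaves $A_R$ unchanged. For this source, it sends $\tau=\tan^2(\iota/2)$ to $\tau'=(1+\tau)\sqrt{1+\delta}-1$.

Reveal $A_R$, the redshift, the sky position and the intrinsic parameters. These have the same joint distribution in both populations. The only informative statistic left is the matched filter for $A_L$.

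In noise units, this statistic is a standard two-dimensional Gaussian whose mean is uniform on a circle. The radius is $\ell=\rho\tau^2$ in the first population and $\ell'=\rho\tau'^2$ in the second. The sum in (16) is then

$$I_0(\ell'^2)-2I_0(\ell\ell')+I_0(\ell^2)=\sum_{j\ge1}\frac{(\ell'^{2j}-\ell^{2j})^2}{4^j\,(j!)^2}.$$

Using $\ell'^{2j}-\ell^{2j}\le j\,\ell'^{2j-2}(\ell'^2-\ell^2)$, the divergence per catalogued event satisfies

$$K\le\frac1{4q}\,\sup_{\text{sources}}\ e^{\ell^2/2}\,I_0(\ell'^2)\,(\ell'^2-\ell^2)^2. \quad (17)$$

Bounding $(\ell'^2-\ell^2)^2$ by $\ell'^4$, and each radius by its largest value, gives (15).

*(b)* Give all sources the inclination $\iota<90^\circ$ with $p^3=\kappa_0$, and take $\delta\le1$. Then $\tau<0.38$, so $\tau'<1$ and $\iota<\iota'<90^\circ$. The second population therefore also has $\sin^6\iota'\ge\kappa_0$.

Since $\tau\le p$ and $\tau'-\tau\le\delta$,

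$$\ell'^2-\ell^2\le4\rho^2\delta\,(p+\delta)^3.$$

By (17), $K$ is at most a constant times $\delta^2\kappa_0^2+\delta^8$. Choose $\delta$ to be a small multiple of $\min\{N^{-1/8},N^{-1/2}/\kappa_0\}$, so that $NK\le1/2$. An estimator with relative error below $\delta/3$ identifies the correct hypothesis, so the third fact above proves the claim.

*(c)* Define two probability densities for a variable $U$, constant on the intervals shown:

| Interval | (0, 1) | (1, 3) | (3, 6) | (6, 10) | (10, 15) |
|---|---|---|---|---|---|
| $243\times$ first density | 0 | 90 | 9 | 9 | 0 |
| $243\times$ second density | 42 | 42 | 36 | 1 | 1 |

Their first three moments agree. Indeed, for $k=1,2,3,4$,

$$42-48(3^k-1)+27(6^k-3^k)-8(10^k-6^k)+(15^k-10^k)=0.$$

Fix $H'$ and a small $\lambda>0$, and let $r\equiv D|A_R|=H'(1-\lambda U)$. Pair the first density with the Hubble constant $H'(1-\lambda)$, and the second with $H'$. In each case the density of $r$ is non-decreasing up to its upper endpoint, and that endpoint equals the Hubble constant.

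For isotropic binaries $x$ is uniform, so $r=H_0x^2$ has density proportional to $r^{-1/2}$. Each of our two populations therefore results from a selection $\eta$ proportional to $\sqrt r$ times the required density. This $\eta$ is non-increasing in viewing angle.

In both populations, $D|A_L|=(\sqrt{H_0}-\sqrt r)^2=O(\lambda^2)$. Reveal the hemisphere and the phase of $A_R$, and subtract the common mean from the whitened data. The remaining signal $\xi$ is the sum of two terms:

- a fixed vector times $r-Er$, which is $O(\lambda)$;
- an $A_L$ term of size $O(\lambda^2)$ with uniform phase.

Consider the moment tensors of orders one to three. Terms with no factor of $A_L$ agree between the two populations. Terms with one factor average to zero over its phase. All other terms are $O(\lambda^4)$.

For $k\ge4$, the tensors are bounded by $(c_1\lambda)^k$ for a constant $c_1$. Lemma 2 thus gives $K=O(\lambda^8)$. Taking $\lambda$ to be a small multiple of $N^{-1/8}$ completes the proof. ∎

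Theorems 2 and 3(b) match. Consider populations with $B$ bounded, $\omega$ bounded below and $\kappa/\omega\ge\kappa_0$. The best worst-case relative error over this class is

$$\text{of order }\ \min\left\{N^{-1/8},\ \frac{N^{-1/2}}{\kappa_0}\right\}, \quad (18)$$

and $\hat H$ attains it without being told $\kappa_0$.

Table 1 evaluates (15) for the Hubble tension, with $1+\delta=73.0/67.4$. The angle 11° is the largest viewing angle in the gamma-ray burst sample simulated in [14].

**Table 1:** *Lower bound on $N/q$ for separating 67.4 from 73.0 km s⁻¹ Mpc⁻¹ when the inclination distribution is unrestricted.*

| $\iota_{\max}$ | $\tau'$ (rounded up) | $\rho_{\max}=12$ | $\rho_{\max}=30$ | $\rho_{\max}=100$ |
|---|---|---|---|---|
| 11° | 0.0504 | $1.2\times10^7$ | $3.1\times10^5$ | $2.5\times10^3$ |
| 20° | 0.0731 | $6.2\times10^5$ | $1.6\times10^4$ | $1.2\times10^2$ |

The competing populations in Table 1 contain no face-on sources. In the first row, their inclinations lie between about 23° and 25°. An emission model may well exclude such a population, but the table shows that the GW data cannot do so with any realistic catalogue at SNR up to 30.

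Part (c) shows that assuming only a monotone selection leaves the exponent $1/8$ unchanged. Any faster convergence on near-face-on samples must come from stronger assumptions, such as the parametric profiles of [13, 14], or from additional data.

### 5.4 Precision for loud sources

Inclined sources restore the $N^{-1/2}$ law, and we can find the best constant. Consider an ideal network with $\Gamma_{RL}=0$ and no GW threshold. Let $\Phi$ be known, and let the sources lie at one exactly known redshift, where the face-on SNR is $\rho_0$. Suppose that exactly face-on and face-off sources have probability zero, and define

$$J=\mathbb E\left[\frac{x^2y^2}{x^2+y^2}\right]. \quad (19)$$

**Theorem 4.** *When the inclination distribution is unknown, every regular estimator of $\ln H_0$ has asymptotic variance at least $1/(N\rho_0^2J)$. For the estimator $\hat H$,*

$$\inf_w\ \lim_{\rho_0\to\infty}\rho_0^2s^2=\frac1J.$$

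*For isotropic sources, the lower bound on the relative standard error is $4.10/(\rho_0\sqrt N)$. The constant weight $w=1$ gives $4.12/(\rho_0\sqrt N)$ as $\rho_0\to\infty$.*

*Proof.* Consider the one-parameter family $H_0\to H_0(1+\varepsilon)$, $x\to x+\varepsilon\zeta(x)$, where $\zeta$ is smooth and compactly supported in $(0,1)$. Its Fisher information is at most the value obtained when the unperturbed $x$ and the phases are revealed, namely

$$\rho_0^2\,\mathbb E\left[x^2(x+2\zeta)^2+y^2(y-2\zeta)^2\right].$$

The two quantities in parentheses sum to one, so the pointwise minimum over $\zeta$ is $x^2y^2/(x^2+y^2)$. Admissible choices of $\zeta$ approach this minimum in expectation. The convolution theorem for regular estimators [25, Ch. 8] gives the lower bound.

Next set $H_0=D=1$, and let $W(\iota)$ be the value of $w$ on the noiseless signal. By (7), $\Psi=wP+O(\rho_0^{-2})$ in mean square, with $P$ evaluated on the data.

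At $t=1$, the polynomial $P$ vanishes on the noiseless signal, where its $t$-derivative is $\gamma_1$. Its largest root is $(|A_R|^{1/2}+|A_L|^{1/2})^4$. Therefore

$$\frac{\partial P}{\partial|A_R|}=-\frac{2\gamma_1}x,\qquad\frac{\partial P}{\partial|A_L|}=-\frac{2\gamma_1}y.$$

Linearizing in the noise and using (13),

$$\lim_{\rho_0\to\infty}\rho_0^2s^2=\frac{\mathbb E[W^2\gamma_1^2(x^{-2}+y^{-2})]}{(\mathbb E[W\gamma_1])^2}. \quad (20)$$

By the Cauchy–Schwarz inequality, this is at least $1/J$.

Now take $W=1/[\gamma_1(x^{-2}+y^{-2})]$, smoothly cut off near $\iota=0$ and $180^\circ$. Such a weight needs no knowledge of $H_0$, since it can be written as a function of $|X_L|/|X_R|$, cut off near $X=0$. As the angular cut-off is removed, (20) tends to $1/J$.

For isotropic sources, with $n=\cos\iota$,

$$J=\int_0^1\frac{(1-n^2)^2}{8(1+n^2)}\,dn=\frac\pi8-\frac13,$$

so $J^{-1/2}=4.104$.

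For $W=1$, use $x^{-2}+y^{-2}=8(2-p)/p^2$, equation (10), and $\mathbb Ep^k=(2k)!!/(2k+1)!!$. The numerator of (20) is $11.393$ and $\mathbb E\gamma_1=0.8191$. The square root of (20) is therefore $4.121$. ∎

This limit is approached slowly. A face-on source contributes $2^{18}\rho_0^{-4}$ at leading order to the variance of $\Psi$, because $P\simeq-256\,b$ there. Unless $\rho_0$ is at least several tens, the constant weight does noticeably worse than its limiting value. Theorems 1 and 2 hold at every SNR.

## 6 Conclusions

Bright sirens determine the Hubble constant without any model of the source population, the counterpart emission or the selection function. The value $H_0^2$ is the largest root of a quartic whose coefficients have exactly unbiased estimates from the catalogue. This replaces the face-on relation of [5], and it gives a guarantee that the fitted corrections of [13–16] do not provide.

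The number of sirens required depends strongly on their viewing angles. The worst-case error is governed by $\langle\sin^6\iota\rangle$, and for near-face-on samples it falls only as $N^{-1/8}$. A model-free resolution of the Hubble tension therefore favours kilonova follow-up of inclined mergers. It also favours networks that measure both polarizations well, which LIGO-India will help to provide.

These results have limits. They assume Gaussian noise, exact calibration, negligible lensing, the selection condition (5) and the waveform (1). Higher harmonics, precession and electromagnetic measurements of viewing angle carry extra information that can relax Theorem 3. Higher harmonics and precession would also require an extension of the polynomial (6).

We have not tested the estimator on simulated or real data. With only one bright siren in the present catalogue, it does not narrow the interval of [11]. Its use lies with the larger catalogues to come, where it can check whether a model-based value of $H_0$ depends on the model.
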